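\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}

\title{A short proof of chi-boundedness for graphs\\ with no cycle with exactly $k$ chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lee, Letzter and Pokrovskiy showed that, for large $k$, excluding cycles with exactly $k$ chords yields a $\chi$-bounded family. We give a short, self-contained proof that works for every $k \ge 1$ and gives the bound $\chi \le 2^{O(k\omega)}$. This settles a conjecture of Aboulker and Bousquet (2015).
\end{abstract}

\section{Introduction} \label{sec:intro}

Write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. Following Gy\'arf\'as \cite{gyarfas}, a family of graphs is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G) \le f(\omega(G))$ for all its members $G$. Erd\H{o}s \cite{erdos} showed that girth and chromatic number can be simultaneously large, so excluding finitely many induced subgraphs, none of them a forest, never yields such a family. This has led to much work on excluding infinite families of graphs built from cycles; see the survey of Scott and Seymour \cite{survey}.

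A \emph{chord} of a path or cycle in $G$ is an edge of $G$ between two of its vertices that are not consecutive on it. Aboulker and Bousquet \cite{ab} conjectured that, for each $k \ge 1$, the graphs in which no cycle has exactly $k$ chords form a $\chi$-bounded family. The case $k = 1$ follows from a structure theorem of Trotignon and Vu\v{s}kovi\'c \cite{tv}, and the cases $k = 2, 3$ are proved in \cite{ab}. Bousquet and Thomass\'e \cite{bt} dealt with triangle-free graphs when $k = \ell(\ell-2)$ for an integer $\ell \ge 3$. Lee, Letzter and Pokrovskiy \cite{llp} then proved the conjecture for these values of $k$ and, as their main result, for all $k \ge 10^{14}$.

The proof in \cite{llp} first finds large induced complete bipartite graphs, using theorems of K\"uhn and Osthus \cite{ko} and of Thomas and Wollan \cite{tw}, as well as lemmas from \cite{bt}. It then threads a cycle through many of these graphs, tunes the number of chords using sums of squares, and removes a parity obstruction by a long case analysis. We give a proof that needs only breadth-first search. It covers every $k$ and provides an explicit bound.

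\begin{thm} \label{thm:main}
Let $k \ge 1$. Every non-empty graph $G$ in which no cycle has exactly $k$ chords satisfies
\[
\chi(G) \le 4^{(8k+10)(\omega(G)-1)}.
\]
\end{thm}

Section~\ref{sec:overview} sketches the argument and the earlier ideas that it uses. Section~\ref{sec:prelim} collects basic facts about breadth-first search. The key lemma is proved in Section~\ref{sec:switch}, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:main}.

\section{Proof overview} \label{sec:overview}

For distinct vertices $a$ and $b$ of $G$, call a set $D \subseteq V(G)$ an \emph{$(a,b)$-switch} if
\begin{enumerate}[label=\rm(S\arabic*)]
\item \label{itm:cover} every vertex of $D$ lies on an induced path from $a$ to $b$ in $G[D]$, and
\item \label{itm:chord} some path from $a$ to $b$ in $G[D]$ has exactly one chord.
\end{enumerate}
We grow a chain of $k+1$ switches inside one level of a breadth-first search, and join its two ends through the earlier levels. Only one vertex $u$ of the joining path can send unwanted edges to the chain. By \ref{itm:cover}, some induced path along the chain visits a neighbour of $u$ in every switch that contains one. If this produces at least $k$ chords at $u$, we cut the path short so as to keep exactly $k$. Otherwise, enough switches are free of neighbours of $u$ for \ref{itm:chord} to supply the missing chords one at a time.

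The scheme of growing a chain of blocks, each of which can be crossed in two ways, and closing it through earlier levels, appears in the \emph{trinity changing paths} of Bonamy, Charbit and Thomass\'e \cite{bct} and in Lagoutte's \emph{parity changing paths} \cite{lagoutte}. There it controls the length of an induced cycle modulo $3$ or $2$. As in \cite{bct}, our blocks are assembled from shortest paths and an induced path grown in the manner of Gy\'arf\'as \cite{gyarfas}. Cutting a path at a suitable neighbour of an outside vertex is also a known device, used for instance in \cite{bt,llp}. The new ingredients are the combination of \ref{itm:cover} and \ref{itm:chord}, and the construction of switches in Lemma~\ref{lem:switch}.

\section{Preliminaries} \label{sec:prelim}

All graphs are finite and simple. In this section and the next, $G$ is a graph and $\tau \ge 1$ is an integer such that
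\[
\chi(N(v)) \le \tau \qquad \text{for every } v \in V(G).
\]
Here $N(v)$ is the set of neighbours of $v$, and $\chi(X)$ stands for $\chi(G[X])$. A set $X$ is \emph{connected} if $G[X]$ is. We write $xPy$ for the subpath of a path $P$ from $x$ to $y$, and denote concatenation of paths by juxtaposition.

A \emph{rooted pair} $(r,C)$ consists of a connected set $C$ and a vertex $r \notin C$ with a neighbour in $C$. A \emph{stem} from a vertex $r$ to a set $X$ is an induced path that starts at $r$, is disjoint from $X$, and has exactly one vertex with a neighbour in $X$, namely its last. This last vertex is the \emph{tip} of the stem.

The next lemma is a form of the standard levelling argument; we borrow the word `extraction' from \cite{llp}.

\begin{lem} \label{lem:extract}
Let $(r,C)$ be a rooted pair with $\chi(C) \ge 16\tau$, and let $S$ be a set of at most three vertices outside $C$. Then there is a connected set $C' \subseteq C$ such that
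\begin{itemize}
\item $\chi(C') \ge \chi(C)/4$,
\item no vertex of $S \cup \{r\}$ has a neighbour in $C'$,
\item each $x \in C'$ is adjacent to the tip of a stem from $r$ to $C'$ that lies in $C \cup \{r\}$.
\end{itemize}
\end{lem}

\begin{proof}
Partition $C$ into levels $L_1, L_2, \ldots$ according to the distance from $r$ in $G[C \cup \{r\}]$. We can colour $C$ using one palette for all odd levels and another for all even levels, so $\chi(L_i) \ge \chi(C)/2$ for some $i$. Delete from $L_i$ all vertices with a neighbour in $S \cup \{r\}$, and let $C'$ be a component of the remainder with largest chromatic number. Then $\chi(C') \ge \chi(C)/2 - 4\tau \ge \chi(C)/4$. Given $x \in C'$, take a shortest path from $r$ to $x$ in $G[C \cup \{r\}]$ and remove $x$. The result is a stem to $C'$, since all its vertices except the last are at distance at most $i-2$ from $r$.
\end{proof}

We call $C'$ an \emph{extraction} of $(r,C)$ \emph{avoiding} $S$, where $S$ is empty unless specified. A stem as in the last item is a stem \emph{of this extraction}, and more precisely a stem \emph{for $x$}. Its tip $r'$ differs from $r$, by the second item. Thus $r' \in C$, and $(r',C')$ is again a rooted pair.

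We shall use stems in two ways.

\begin{obs} \label{obs:continue}
Let $T$ be a stem to $X$ with tip $t$, and let $R$ be an induced path in $X$ ending at $z$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $t$ has a neighbour on $R$, then $T$ extends along $R$ to an induced path ending at $z$.
\item If $t$ has at least two neighbours on $R$, then $T$ extends along $R$ to a path that ends at $z$ and has exactly one chord.
\end{enumerate}
\end{obs}

\begin{proof}
Step from $t$ to its last neighbour on $R$ for (a), and to its second last neighbour for (b). Then follow $R$ to $z$.
\end{proof}

\begin{obs} \label{obs:link}
Let $T$ and $T'$ be stems from $r$ to $X$ with distinct tips. Then the tips are joined by an induced path in $G[V(T) \cup V(T')]$. This path is disjoint from $X$, and its internal vertices have no neighbours in $X$.
\end{obs}

\begin{proof}
The stems share $r$, so their vertices form a connected set. Take a shortest path between the tips within this set.
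\end{proof}

\section{Obtaining a switch} \label{sec:switch}

We now show that one can pass from a rooted pair to a new one through a switch, while losing only a constant factor in the chromatic number.

\begin{lem} \label{lem:switch}
Let $(r,C)$ be a rooted pair with $\chi(C) \ge 4^9\tau$. Then there are a rooted pair $(r',C')$, with $C' \subseteq C$ and $\chi(C') \ge 4^{-8}\chi(C)$, and an $(r,r')$-switch $D \subseteq (C \setminus C') \cup \{r\}$ in which only $r'$ has a neighbour in $C'$.
\end{lem}

\begin{proof}
The switch will be the union of four paths, shown in Figure~\ref{fig:switch}. To find them we apply Lemma~\ref{lem:extract} eight times, which is possible because $4^{-7}\chi(C) \ge 16\tau$.

Set $(r_0,C_0) = (r,C)$. For $i = 1, \ldots, 7$, let $C_i$ be an extraction of $(r_{i-1},C_{i-1})$, let $P_i$ be any of its stems, and let $r_i$ be the tip of $P_i$. Since $P_i - r_{i-1}$ lies in $C_{i-1}$, induction shows that $P_1 \cdots P_i$ is a stem from $r$ to $C_i$.

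Each $P_i$ has at least one edge, so $P_1 \cdots P_7$ has at least four vertices after $r_3$. Let $x_1, x_2, x_3, x_4$ be the first four, in order. They lie in $C_3 \subseteq C_1$, so we may choose
\begin{itemize}
\item a stem $W$ for $x_1$ of the extraction $C_1$, with tip $w$;
\item for each $j \in \{1,2,4\}$, a stem $Q_j$ for $x_j$ of the extraction $C_3$, with tip $y_j$, where we take $Q_1 = P_3$ and so $y_1 = r_3$.
\end{itemize}
Each $Q_j$ starts at $r_2$ and lies in $C_2 \cup \{r_2\} \subseteq C_1$. Hence $P_1P_2Q_j$ is a stem from $r$ to $C_3$.

Finally, let $C'$ be an extraction of $(r_7,C_7)$ avoiding $\{w,y_2,y_4\}$, and let $P_8$ be any of its stems, with tip $r'$. Put
\[
P = P_1 \cdots P_8 \qquad \text{and} \qquad D = V(P) \cup V(W) \cup V(Q_2) \cup V(Q_4).
\]
Then $\chi(C') \ge 4^{-8}\chi(C)$ and $D \subseteq (C \setminus C') \cup \{r\}$. The path $P$ is a stem to $C'$. On $W$, $Q_2$ and $Q_4$, only the tips can have neighbours in $C_3 \supseteq C'$, and these tips have none in $C'$. So $r'$ is the only vertex of $D$ with a neighbour in $C'$.

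\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},thick]
\node[v,label=left:{$r$}] (r) at (0,0) {};
\node[v,label=below:{$r_2$}] (s) at (2.2,0) {};
\node[v,label=below:{$y_1$}] (y1) at (4.6,0) {};
\node[v,label=below right:{$x_1$}] (x1) at (5.8,0) {};
\node[v,label=below:{$x_2$}] (x2) at (7,0) {};
\node[v,label=below:{$x_3$}] (x3) at (8.2,0) {};
\node[v,label=below:{$x_4$}] (x4) at (9.4,0) {};
\node[v,label=right:{$r'$}] (e) at (11.6,0) {};
\node[v,label=right:{$w$}] (w) at (5.8,-1.2) {};
\node[v,label=right:{$y_2$}] (y2) at (7,0.9) {};
\node[v,label=right:{$y_4$}] (y4) at (9.4,1.9) {};
\draw (y1)--(x1)--(x2)--(x3)--(x4) (w)--(x1) (y2)--(x2) (y4)--(x4);
\draw[dashed] (r)--(s) (x4)--(e);
\draw[dashed] (s)--node[above,pos=.75]{$Q_1$}(y1);
\draw[dashed] (r) to[out=-35,in=180] node[below]{$W$} (w);
\draw[dashed] (s) to[out=40,in=180] node[above,pos=.75]{$Q_2$} (y2);
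\draw[dashed] (s) to[out=70,in=180] node[above,pos=.75]{$Q_4$} (y4);
\end{tikzpicture}
\caption{The switch $D$, with $P$ drawn horizontally. Dashed lines are paths, which may intersect, and further edges may be present.}
\label{fig:switch}
\end{figure}

It remains to check that $D$ is an $(r,r')$-switch. Write $R = x_1Pr'$; this is an induced path in $C_3$. The path $P$ is induced, and by Observation~\ref{obs:continue}(a) each of the stems $W$ and $P_1P_2Q_j$ extends along $R$ to an induced path from $r$ to $r'$. This proves \ref{itm:cover}.

Suppose that \ref{itm:chord} fails. Applying Observation~\ref{obs:continue}(b) to the same stems gives the following.
\begin{enumerate}[label=\rm(\roman*)]
\item \label{itm:y} For $j \in \{1,2,4\}$, the only neighbour of $y_j$ on $R$ is $x_j$.
\item \label{itm:w} If an induced path in $D \cap C_1$ contains $x_1$ and ends at $r'$, then $x_1$ is the only neighbour of $w$ on it.
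\end{enumerate}
By \ref{itm:y}, the vertices $y_1, y_2, y_4$ are distinct. Observation~\ref{obs:link}, applied to the stems $Q_j$, thus gives induced paths $A$ from $y_1$ to $y_2$ and $B$ from $y_2$ to $y_4$. Both lie in $D \cap C_1$ and are disjoint from $R$, and their internal vertices have no neighbours on $R$. Using \ref{itm:y} again, we see that the following two paths are induced:
\begin{itemize}
\item the path $A - y_2$, traversed towards $y_1$, followed by the edge $y_1x_1$ and all of $R$;
\item the path $x_1\, x_2\, y_2By_4\, x_4Rr'$.
\end{itemize}
Statement \ref{itm:w} applies to both, and together they cover $V(A) \cup V(R)$. So $x_1$ is the only neighbour of $w$ in $V(A) \cup V(R)$. The other vertices of $W$ have no neighbours in $C_1$ at all. Therefore the path
\[
rWw\; x_1\; y_1Ay_2\; x_2Rr'
\]
has exactly one chord, namely $x_1x_2$. This contradicts the failure of \ref{itm:chord}.
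\end{proof}

\section{Proof of the main result} \label{sec:main}

We now chain $k+1$ switches together and close the cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\omega = \omega(G)$, the case $\omega = 1$ being trivial. Let $\omega \ge 2$. Each neighbourhood induces a graph with smaller clique number in which no cycle has exactly $k$ chords. So the results above apply with $\tau = 4^{(8k+10)(\omega-2)}$. Suppose that $\chi(G) > 4^{8k+10}\tau$. We shall reach a contradiction by finding a cycle with exactly $k$ chords.

We may assume that $G$ is connected. Pick a vertex $v$, and let $C$ be a component of $G - v$ with largest chromatic number. Then $(v,C)$ is a rooted pair with $\chi(C) \ge 4^{8k+10}\tau$. Let $C_0$ be an extraction of $(v,C)$, and let $r_0$ be the tip of one of its stems. As $\chi(C_0) \ge 4^{8k} \cdot 4^9\tau$, we can apply Lemma~\ref{lem:switch} $k+1$ times in succession, starting from $(r_0,C_0)$. For $1 \le i \le k+1$, this gives a rooted pair $(r_i,C_i)$ with $C_i \subseteq C_{i-1}$, and an $(r_{i-1},r_i)$-switch $D_i$, such that
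\begin{equation} \label{eq:chain}
D_i' := D_i \setminus \{r_{i-1}\} \subseteq C_{i-1} \setminus C_i, \quad \text{and no vertex of } D_i \setminus \{r_i\} \text{ has a neighbour in } C_i.
\end{equation}
In particular, the sets $D_i'$ are disjoint subsets of $C_0$, and there are no edges between $D_i \setminus \{r_i\}$ and $D_j'$ when $i < j$. Hence, if $P_i$ is a path from $r_{i-1}$ to $r_i$ in $D_i$ for each $i$, then $P_1 \cdots P_{k+1}$ is a path whose chords are exactly those of the individual $P_i$.

Let $u$ be the tip of a stem for $r_{k+1}$ of the extraction $C_0$. We have $u \ne r_0$, because $r_{k+1} \in C_1$, while $r_0$ has no neighbour in $C_1$ by \eqref{eq:chain}. Observation~\ref{obs:link} gives an induced path $Q$ from $u$ to $r_0$ that is disjoint from $C_0$ and whose internal vertices have no neighbours in $C_0$.

Call an index $i$ \emph{touched} if $u$ has a neighbour in $D_i'$. Using \ref{itm:cover}, choose for each $i$ an induced path $P_i$ from $r_{i-1}$ to $r_i$ in $D_i$, which contains a vertex of $N(u) \cap D_i'$ if $i$ is touched. Then $P = P_1 \cdots P_{k+1}$ is induced. Let $z_1, \ldots, z_d$ be the neighbours of $u$ on $P - r_0$, in order. Note that $d \ge 1$, that $z_d = r_{k+1}$, and that at most $d$ indices are touched.

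\medskip
\noindent\textbf{Case 1:} $d \ge k+1$.

The cycle $uQr_0Pz_{k+1}u$ has exactly $k$ chords, namely $uz_1, \ldots, uz_k$.

\medskip
\noindent\textbf{Case 2:} $d \le k$.

Choose $k+1-d$ untouched indices. For each of them, use \ref{itm:chord} to replace $P_i$ by a path from $r_{i-1}$ to $r_i$ in $D_i$ with exactly one chord. The resulting path $P'$ has exactly $k+1-d$ chords. No neighbour of $u$ has been added or removed, so the neighbours of $u$ on $P' - r_0$ are still $z_1, \ldots, z_d$. The chords of the cycle $uQr_0P'z_du$ are thus those of $P'$ together with $uz_1, \ldots, uz_{d-1}$. Their number is $(k+1-d) + (d-1) = k$.
\end{proof}

\section{Conclusion} \label{sec:conc}

The cycle found above has some extra structure. Each chord either ends at $u$, or is the only chord within a switch with an untouched index. So no two chords cross, and the bound in Theorem~\ref{thm:main} holds even if we exclude only those cycles with exactly $k$ chords whose vertices induce an outerplanar graph.

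One could hope to make all the chords meet at one vertex. A \emph{$k$-fan} consists of an induced path and a further vertex with at least $k$ neighbours on it. Our argument does not prove the following conjecture, since in Case 2 the chords may be spread over many switches.

\begin{conj}[Davies \cite{davies}]
For each $k \ge 1$, the graphs with no induced $k$-fan form a $\chi$-bounded family.
\end{conj}

Finally, we have not tried to optimise the constants in Theorem~\ref{thm:main}. It would be interesting to know whether, for every fixed $k$, the bound can be replaced by a polynomial in $\omega(G)$.

\end{document}
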